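\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{quotthm}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\del}{\partial}

\begin{document}

\title{Degree-one maps, handlebodies and unknots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Gadgil's theorem that the closed, oriented
$3$-manifolds admitting a degree-one map to $N$ are exactly the
results of surgery on links of unknots in $N$. We show that each such
manifold is obtained from $N$ by regluing a single handlebody, on
which all of Lickorish's twist curves are unknots. The proof is
three-dimensional and uses neither bordism nor Kirby calculus.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ and $N$ are closed, connected, oriented $3$-manifolds.
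Submanifolds are smooth, with corners rounded where necessary, and the
\emph{exterior} of a compact $3$-dimensional submanifold is the
closure of its complement. An \emph{unknot} is the boundary of an
embedded disc. The manifold $M$ \emph{dominates} $N$ if some map $M\to
N$ has degree one (see~\cite{Wan} for a survey). Our purpose is to
give a simple proof of the following theorem of Gadgil~\cite{Ga}.

\begin{theorem}\label{surger}
The manifold $M$ dominates $N$ if and only if $M$ is the result of
Dehn surgery on a link in $N$ whose components are all unknots. The
surgery coefficients can all be taken to be $\pm1$.
\end{theorem}

We know of two earlier routes to this. Both first find a link whose
components are only null-homotopic. Gadgil deforms the map to a pinch,
pulls back a system of meridian discs, makes the preimages connected,
and compresses them by surgery on $M$. He then extends the map over
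these surgeries, applies the Lickorish--Wallace theorem, and computes
the homotopy classes of the dual knots. A shorter route had been given
by Garoufalidis and Levine~\cite[Lemma~2.4]{GL}. They use the
isomorphism $\Omega_3(N)\cong H_3(N)$ to get a cobordism from $N$ to
$M$ retracting to $N$, and trade its $1$-handles and $3$-handles for
$2$-handles while preserving the retraction. In either case a second
argument, by blow-ups and handle slides, is needed to unknot the
components~\cite[Lemma~2.4]{Ga}.

We begin as Gadgil does, by pulling back discs under a pinch. However,
instead of compressing the resulting surfaces in $M$, we add trivial
handles to the discs in $N$ until the genera agree. This exhibits a
common piece of $M$ and $N$, and leaves only one handlebody to be
reglued. Lickorish's generators then give the unknots directly, with
coefficients $\pm1$. No cobordism is constructed, no map is extended
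over a surgery, and no link has to be unknotted.

The passage from Dehn twists to surgery is due to
Lickorish~\cite{Li1}. The device of keeping a surgery link off a
system of surfaces was used for boundary links by Garoufalidis and
Kricker~\cite[Section~2.1]{GK}, together with crossing changes; see
also~\cite{OS}. Our contribution is the re-embedding in
Lemma~\ref{common}.

Gadgil used Theorem~\ref{surger} to describe dominance by means of
$4$-manifolds. For completeness we recover this description in
Section~\ref{double}, by a standard doubling argument. We write
$I=[0,1]$.

\begin{theorem}\label{embed}
The manifold $M$ dominates $N$ if and only if, for some $m,n>0$, it
embeds smoothly in the interior of $W=(N\times I)\#_n\overline{\C
P^2}\#_m\C P^2$ so as to separate the two boundary components and to
be homologous to $N\times\{0\}$.
\end{theorem}

The existence of a pinch is a classical transversality argument, which
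we give in Section~\ref{pinch}. Thus the only substantial result taken
on trust in the proof of Theorem~\ref{surger} is Lickorish's theorem
on Dehn twists. Some such input is to be expected, as the case $N=S^3$
contains the Lickorish--Wallace theorem.

\section{Degree-one maps and Handlebodies}

This section contains the proof of Theorem~\ref{surger}. We start with
the easy direction, a special case of~\cite[Proposition~3.2]{BW}. Let
$M$ be the result of surgery, with any coefficients, on disjoint
unknots $K_i\subset N$. Thicken a disc bounded by $K_i$ to a ball
$B_i$, so thin that the $B_i$ do not cover $N$, and perform the
surgery on $K_i$ inside $B_i$. As $B_i$ is contractible, the identity
map of the link exterior extends over the $i$th new solid torus with
values in $B_i$. The resulting map $M\to N$ is the identity over the
non-empty open set $N-\bigcup_i B_i$, so it has degree one.

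For the converse we use two classical theorems. The first is due to
Haken~\cite{Ha} and Waldhausen~\cite{Wa}, and is proved in
Section~\ref{pinch}. The map it provides is called a \emph{pinch}.

\begin{quotthm}[Haken--Waldhausen]
If $M$ dominates $N$ and $N=H\cup H'$ is a Heegaard splitting, then
some degree-one map $f\co M\to N$ carries $f^{-1}(H)$ homeomorphically
onto $H$.
\end{quotthm}

\begin{quotthm}[Lickorish~\cite{Li2}]
Let the handlebody $U$ consist of a ball and disjoint solid tori
$T_1,\dots,T_n$, each attached to the ball along a disc. Let
$l_j\subset\del U$ be a longitude of $T_j$. Then the group of isotopy
classes of orientation-preserving homeomorphisms of $\del U$ is
generated by the Dehn twists about the $l_j$ and about curves bounding
discs in $U$.
\end{quotthm}

Indeed, in the usual picture of Lickorish's $3n-1$ curves, $n$ are
longitudes and the others bound discs in $U$. Any system of longitudes
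is carried to this one by a homeomorphism of $U$.

Call a handlebody $U\subset N$ \emph{good} if it has a decomposition
as above in which the core of each $T_j$ is an unknot in $N$. The
cores may be linked, and $U$ need not lie in a ball.

\begin{proof}[Proof of Theorem~\ref{surger}]
Suppose that $M$ dominates $N$. We first find the common piece.

\begin{lemma}\label{common}
There are a handlebody in $M$ and a good handlebody $U\subset N$ whose
exteriors are homeomorphic, preserving orientation.
\end{lemma}

\begin{proof}
Take a Heegaard splitting $N=H\cup H'$ and a pinch $f$, and use $f$ to
identify $f^{-1}(H)$ with $H$. This respects orientations, as $f$ has
degree one. Let $D_1,\dots,D_g$ be disjoint meridian discs cutting
$H'$ into a ball. Make $f$ transverse to them without changing it on
$H$, and let $F_i$ be the component of $f^{-1}(D_i)$ containing $\del
D_i$. The $F_i$ are disjoint orientable surfaces, properly embedded in
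the exterior of $H$ in $M$, with $\del F_i=\del D_i$. We have no
further use for $f$. Thicken the surfaces and put
\[
V=H\cup\bigcup_i\,(F_i\times[-1,1])\subset M.
\]

Since $\del H$ cut along the curves $\del D_i$ is connected, $\del V$
is connected, and hence so is the exterior of $V$. This exterior
therefore consists of a handlebody with some number $k$ of $2$-handles
attached. Seen from $V$, the $2$-handles are $1$-handles. Let $X$ be
their union with $V$. The exterior of $X$ in $M$ is a handlebody.

We now build a copy of $X$ in $N$. To \emph{stabilise} a surface,
choose a small ball meeting it in an equatorial disc, and replace this
disc by the standard once-punctured torus. The two halves of the small
ball are thereby replaced by two solid tori with unknotted cores.

Stabilise each $D_i$, using disjoint small balls in the interior of
$H'$, to obtain a surface $F_i'$ of the same genus as $F_i$. There are
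homeomorphisms $F_i\to F_i'$ fixing the boundary, so the identity of
$H$ extends to an orientation-preserving homeomorphism from $V$ to
\[
V'=H\cup\bigcup_i\,(F_i'\times[-1,1])\subset N.
\]
Next stabilise $\del V'$ in $k$ further disjoint small balls. This
attaches $k$ $1$-handles to $V'$; call the result $X'$. The oriented
manifold obtained by attaching $k$ $1$-handles to a connected boundary
does not depend on where they are attached. Hence $X\cong X'$,
preserving orientation.

Let $U$ be the exterior of $X'$. Without the stabilisations, $U$ would
be $H'$ cut along the $D_i$, which is a ball. Each stabilisation of a
disc $D_i$ replaces two small half-balls at the boundary of this ball
by solid tori with unknotted cores, one on each side of $D_i$. Each
stabilisation of $\del V'$ does the same to one half-ball. So $U$ is a
good handlebody.
\end{proof}

The two handlebodies in Lemma~\ref{common} have homeomorphic
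boundaries, and so have the same genus. Hence $M$ is obtained from $N$
by cutting along $\del U$ and regluing by an orientation-preserving
homeomorphism $\varphi$.

As the core of $T_j$ is an unknot, we can choose the longitude $l_j$
to bound a disc in the exterior of $T_j$. By Lickorish's theorem,
$\varphi$ is isotopic to a product of right and left twists about
curves $c_1,\dots,c_r$, each of which is some $l_j$ or bounds a disc
in $U$. In both cases $c_s$ bounds an embedded disc in $N$ that is
transverse to $\del U$ along $c_s$. Thus $c_s$ is an unknot, and the
framing it receives from $\del U$ is the zero framing.

Regluing by $\varphi$ amounts to cutting along $r$ parallel copies of
$\del U$, suitably ordered, and regluing the $s$th copy by the $s$th
twist. Regluing a surface by a twist about a curve is surgery on that
curve, with coefficient $\pm1$ relative to the surface
framing~\cite{Li1}. The curves $c_s$, placed on their respective
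copies of $\del U$, therefore form a link of unknots on which surgery
with coefficients $\pm1$ gives $M$.
\end{proof}

\section{Transversality and Pinches}\label{pinch}

We include a proof of the Haken--Waldhausen theorem in the form stated
above. The method, cancellation of preimages of opposite sign along an
arc, goes back to Hopf; see also Rong and Wang~\cite{RW}.

\begin{proof}[Proof of the Haken--Waldhausen theorem]
Regard $H$ as a regular neighbourhood of a wedge of circles $\Gamma$
with vertex $p$. Then $N-\Gamma\simeq H'$ is aspherical. Let $f\co
M\to N$ be a smooth degree-one map, transverse to $p$ and to the edges
of $\Gamma$. Then $G=f^{-1}(\Gamma)$ consists of a finite graph with
vertex set $f^{-1}(p)$, together with some circles lying over open
edges. The restriction $M-G\to N-\Gamma$ is a proper degree-one map of
connected manifolds. It cannot lift to a non-trivial connected
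covering, so it is surjective on $\pi_1$.

Two points $x_0,x_1$ of opposite sign over a regular value
$y\in\Gamma$ can be cancelled as follows. Take a small ball $A$ about
$y$, meeting $\Gamma$ in radii, and balls $A_0,A_1$ about $x_0,x_1$
mapped diffeomorphically onto $A$. Pick $z\in\del A-\Gamma$. By
surjectivity on $\pi_1$, the preimages of $z$ in $\del A_0$ and $\del
A_1$ are joined by a path $\delta$ in $M-G$ whose image is a
null-homotopic loop in $N-\Gamma$. After a radial push and a
perturbation, $\delta$ is an embedded arc meeting $A_0\cup A_1$ only
at its ends. Join $A_0$ to $A_1$ by a thin tube along $\delta$,
attached along the preimages of a small disc about $z$ in $\del A$.
This gives a ball $C$. Let $E\subset\del A$ be the complementary disc.

Since the signs are opposite, we can identify $C$ with $E\times I$ so
that $f$ agrees on $E\times\{0,1\}$ with the projection to $E$. On the
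annulus $\del E\times I$, the map $f$ and the projection are homotopic
rel boundary in $N-\Gamma$, because $f(\delta)$ is null-homotopic and
$\pi_2(N-\Gamma)=0$. Redefine $f$ on $C$ to be this homotopy on a thin
collar of the annulus and the projection elsewhere, and smooth it.
The effect on $G$ is to delete neighbourhoods of $x_0$ and $x_1$ and
to join corresponding loose ends by the arcs $(E\cap\Gamma)\times I$.
Counting over $y$ shows that the degree is still one.

Cancelling over $p$, we reduce $f^{-1}(p)$ to one point. The preimage
of each open edge is then one arc, which maps onto the edge, and some
circles. After a small perturbation in the direction of the edge, a
given circle passes in both directions over some regular value $y$, so
it contains preimages of $y$ of both signs. Cancelling one of them
with a point of the arc merges the circle into the arc. In this way we
remove all the circles.

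Now $f$ is a diffeomorphism over a small ball about $p$. By
transversality, the preimage of a thin $1$-handle $D^2\times I$ along
the rest of an edge has coordinates $D^2\times I$ in which
$f(w,t)=(w,h(w,t))$, with $h(w,0)=0$ and $h(w,1)=1$. By linear
interpolation we arrange that $h(w,t)=t$ for $w$ near $0$, without
changing $h$ on the boundary of the handle. Then $f$ is a
homeomorphism over a regular neighbourhood of $\Gamma$, and an isotopy
of $N$ carries this neighbourhood to $H$.
\end{proof}

\section{Doubles and $4$-manifolds}\label{double}

We use two standard facts, for which see~\cite[Chapter~5]{GS}. First,
surgery on a null-homotopic circle in an oriented $4$-manifold is
connected sum with $S^2\times S^2$ or with $\C P^2\#\overline{\C
P^2}$. Second, $(S^2\times S^2)\#\C P^2\cong\C P^2\#\C
P^2\#\overline{\C P^2}$.

\begin{proof}[Proof of Theorem~\ref{embed}]
Collapsing the projective summands and projecting to $N$ gives a map
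$W\to N$ that is the identity on $N\times\{0\}$. It has degree one on
any embedded copy of $M$ homologous to $N\times\{0\}$.

Conversely, suppose that $M$ dominates $N$, and let $L\subset N$ be
the framed link given by Theorem~\ref{surger}. Attach $2$-handles to
$N\times[0,\frac12]$ along $L\times\{\frac12\}$, and let $Z$ be the
double of the resulting cobordism along $M$. Then $M$ separates the
boundary components of $Z$ and is homologous to $N\times\{0\}$. Each
$2$-handle doubles to $D^2\times S^2$, so $Z$ is the result of surgery
on the null-homotopic circles $L\times\{\frac12\}$ in $N\times I$. By
the two facts above, the connected sum $Z\#\C P^2\#\overline{\C P^2}$,
formed away from $M$, is a manifold $W$ of the required form.
\end{proof}

\end{document}
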